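\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\title{Storage over Graphs at Rate $4/3$:\\ Characterization and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In storage over a graph, every node holds a coded symbol, every edge names one of $K$ independent sources, and the two ends of an edge must recover that source. Li and Sun showed that the three largest capacities are $2, 3/2, 4/3$, and left open which graphs have capacity $4/3$. We give a necessary and sufficient condition for every $K$. Apart from three known local obstructions, the capacity is at least $4/3$ exactly when, for each source separately, a configuration of points and lines read off the graph has an almost entropic realization in projective $3$-space. We then find the number of internal edges up to which this condition can be tested. With at most two, it reduces to a linear program. With three, it is undecidable, already for $K=2$. It follows that there is no fourth largest capacity. Finally, we reduce membership in the closed entropy cone to this problem, and deduce that some graphs of capacity $4/3$ require nonlinear codes.
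\end{abstract}

\section{Introduction}

Consider a storage system in which different pairs of servers are responsible for different files. The requirements form a graph whose nodes are the servers and whose edges are labeled by files \cite{SG,LSsecure}. The capacity of the graph is the supremum of the ratio of file size to server size over all codes that meet the requirements.

Li and Sun \cite{LS} asked which graphs have the largest capacities. They proved that the top three values are $2$, $3/2$ and $4/3$, and described the graphs that attain the first two. At $4/3$ the difficulty comes from \emph{internal edges}, whose ends are also joined by a path labeled by one other file. For two files they settled the graphs with at most one internal edge, and gave an example with two internal edges in which a new obstruction appears. For more files they found three local obstructions and a sufficient condition. The characterization of capacity $4/3$ remained open. The later work that we know of in this line concerns the secure variant \cite{Li26}.

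Exact solvability of general network coding problems is undecidable \cite{CTLi}. So is the recognition of matroids that are approximately representable by subspaces, by K\"uhne and Yashfe \cite{KY}, or by entropies, by Yashfe \cite{Yashfe}. These results do not apply directly to storage graphs, where every decoder reads two symbols of equal size and the rate is fixed at an extreme value. The motivation of \cite{LS} was that such cases might be tractable.

In this work we characterize capacity $4/3$ for all graphs (Theorem~\ref{thm:char}) and locate the point where tractability ends. Graphs with two internal edges are handled in polynomial time (Theorem~\ref{thm:two}), while graphs with three cannot be handled by any algorithm (Theorem~\ref{thm:three}). Hence no algorithmically checkable graph condition can close the gap left in \cite{LS}. With no limit on internal edges, the problem contains the membership problem for the closed entropy cone (Theorem~\ref{thm:univ}).

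Several ingredients are borrowed. The converse of Theorem~\ref{thm:char} builds on the entropy counts of \cite{LS}. Removing the error probability when one encoder sees all sources is an idea from \cite{LE,CG}. Theorem~\ref{thm:three} follows \cite{KY,Yashfe} in encoding the word problem of a solvable group by Dowling-type incidences, and uses von Staudt's addition as in \cite{KPY}. Its new part is that all the required independence is derived from only three skew pairs of lines. We also replace the Desargues theorem of \cite{Yashfe} by a short direct use of the copy lemma.

\section{Problem Statement and Definitions}

The sources $W_1,\dots,W_K$ are independent, each uniform on $2^{L_w}$ values. We are given a finite simple graph $G$ without isolated nodes. Every edge has a \emph{color} $k\in[K]$ and is then called a $W_k$-edge. A \emph{storage code} assigns to each node $V$ a function of the sources with at most $2^{L_v}$ values, also written $V$, such that
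\begin{equation}
H(W_k\mid U,V)=0\quad\text{for every $W_k$-edge }\{U,V\}.
\end{equation}
Its rate is $L_w/L_v$, and the capacity $C(G)$ is the supremum of the rates. A code is \emph{linear} if the sources are vectors over one finite field and the stored functions are linear.

\subsection{Graph Definitions}

\begin{definition}[Core, Normal Node, Internal Edge]
Let $c(V)$ be the set of colors of the edges at $V$, and call $V$ an $M$-color node if $|c(V)|=M$. The \emph{core} is the subgraph induced by the nodes with at least two colors. A $2$-color node is \emph{normal} if it lies on core edges of both its colors. A $W_k$-edge is \emph{internal} if, for some $j\ne k$, its ends are joined by a path of $W_j$-edges.
\end{definition}

\begin{definition}[Admissible Graph]
$G$ is \emph{admissible} if no node has more than three colors, no $3$-color node lies on a core edge, and each normal node has the same color set as its neighbors in the core.
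\end{definition}

For $K=2$ every graph is admissible. We use two results of \cite[Theorems 1 and 6]{LS}:
\begin{itemize}
\item[(P1)] $C(G)>4/3$ if and only if every node has at most two colors and the core has no edge.
\item[(P2)] If $G$ is not admissible, then $C(G)<4/3$.
\end{itemize}

\subsection{Configurations and Realizations}

A \emph{polymatroid} is a monotone submodular set function $h$ with $h(\emptyset)=0$. We call $h(A)$ the \emph{rank} of $A$, and define $h(A|B)$ and $I(A;B|D)$ as for entropy. We write $A\preceq B$, and say that $B$ \emph{determines} $A$, if $h(A|B)=0$. We write $A\perp B$ if $I(A;B)=0$.

A polymatroid is \emph{almost entropic} if it is a limit of positive multiples of entropy functions of finite random variables. The following facts are standard.
\begin{itemize}
\item[(F1)] Almost entropic polymatroids form a closed convex cone. The class is closed under restriction, conditioning, independent products, and naming a tuple as a new element \cite[Section 2]{MC}.
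\item[(F2)] If $h$ is almost entropic and $0\le a\le h(T)$, then $h$ has an almost entropic extension by an element $z$ with $h(z,A)=\min\{h(A)+a,\,h(T,A)\}$ for all old sets $A$ (\cite[Theorem 2]{Matus}, \cite[Section 2]{MC}). We call $z$ a \emph{generic part} of $T$ of rank $a$.
\item[(F3)] (Copy lemma \cite{ZY}; see \cite[Section 3]{Yashfe}.) If $h$ is almost entropic on a disjoint union $A\cup B$, then there is an almost entropic polymatroid on $A\cup B^1\cup\dots\cup B^M$ that is a copy of $h$ on each $A\cup B^u$ and makes $B^1,\dots,B^M$ independent given $A$.
\end{itemize}

\begin{definition}[Configuration and Realization]
A \emph{configuration} consists of finitely many \emph{points} and \emph{lines}, an incidence relation between points and lines, and a set of \emph{skew pairs} of lines. A \emph{realization} is an almost entropic $h$ on the points, the lines and one more element $\Omega$, which determines all the others, such that
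\[
h(\Omega)=4,\quad h(p)=1,\quad h(\ell)=2,\quad p\preceq\ell\ \text{ if $p$ lies on $\ell$},\quad \ell\perp\ell'\ \text{ if $\{\ell,\ell'\}$ is skew}
\]
for all points $p$ and lines $\ell,\ell'$.
\end{definition}

For example, points and lines of a projective $3$-space over a finite field give a realization. Distinct points need not be independent. However, \emph{two independent points on a line determine the line, and hence all its points}. We use this rule throughout.

\begin{definition}[Configuration $\Sigma_k(G)$]
Let $G$ be admissible. A core node $V$ with $k\in c(V)$ is a \emph{line node} for $k$ if it lies on a $W_k$-edge of the core. Otherwise it is a point of $\Sigma_k(G)$. The lines of $\Sigma_k(G)$ are the connected components formed by the line nodes and the edges of colors other than $k$ between them. A point lies on a line if it is adjacent to a node of that line. Each $W_k$-edge of the core makes the lines of its two ends a skew pair, even if these lines coincide.
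\end{definition}

A \emph{component} of a configuration is a connected component of its point--line incidence graph. A skew pair is \emph{internal} if both lines are in one component. Two lines \emph{meet} if they coincide or share a point. In an admissible graph the ends of core edges are $2$-color nodes, so a path in the incidence graph lifts to a one-color path of $G$. Thus every internal pair of $\Sigma_k(G)$ comes from an internal $W_k$-edge.

\section{Results}

\subsection{Extremal Graphs with Capacity $4/3$: Necessary and Sufficient Condition}

\begin{theorem}\label{thm:char}
For every $K$, we have $C(G)\ge 4/3$ if and only if $G$ is admissible and each of $\Sigma_1(G),\dots,\Sigma_K(G)$ has a realization.
\end{theorem}

Together with (P1), this characterizes the graphs with $C(G)=4/3$. The proof is in Section~\ref{sec:char}. To see the idea, measure information in units of $L_w/4$, so that a node holds three units. An edge holds six units, and four of them belong to its own source. A core node can therefore hold at most two units about $W_k$, and it must hold exactly two if it is a line node. Edges of other colors force these units to overlap, which gives incidence. The $W_k$-edges force them to be complementary, which gives skewness. The theorem says that nothing else matters. In particular, the sources do not interact.

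\subsection{Two Internal Edges: A Linear Program}

Call a component with two internal pairs $\{\ell_1,\ell_1'\}$, $\{\ell_2,\ell_2'\}$ \emph{crossed} if one of these four lines meets both lines of the other pair. Its \emph{linear program} asks for a vector $x_e\in[0,1]^4$ for each point or line $e$ of the component, such that
\begin{equation}\label{eq:lp}
\begin{gathered}
\textstyle\sum_j x_p(j)=1,\qquad \sum_j x_\ell(j)=2,\qquad x_p\le x_\ell\ \text{ if $p$ lies on $\ell$},\\
x_{\ell_1}=(1,1,0,0),\quad x_{\ell_1'}=(0,0,1,1),\quad x_{\ell_2}=(1,0,1,0),\quad x_{\ell_2'}=(0,1,0,1).
\end{gathered}
\end{equation}
Exchanging the pairs, or the lines within a pair, only permutes the coordinates.

\begin{theorem}\label{thm:two}
Let $G$ be admissible, and suppose that each component of each $\Sigma_k(G)$ has at most two internal pairs. (This holds if $G$ has at most two internal edges of each color.) Then $C(G)\ge4/3$ if and only if
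\begin{itemize}
\item[(i)] the two lines of an internal pair never meet, and
\item[(ii)] the linear program of every crossed component is feasible.
\end{itemize}
These conditions can be checked in polynomial time. When they hold, a linear code attains rate $4/3$.
\end{theorem}

The proof is in Section~\ref{sec:two}. The sufficient conditions of \cite[Theorems 2, 4, 7]{LS} are cases with at most one internal pair. The example of \cite[Theorem 5]{LS} fails (ii). It has a point on $\ell_1$ and $\ell_2$, a point on $\ell_1'$ and $\ell_2$, a point on $\ell_2'$, and a fifth line through all three. The vectors of these points have disjoint supports, so the vector of the fifth line would have sum at least $3$.

\subsection{Three Internal Edges: Undecidability}

\begin{theorem}\label{thm:three}
No algorithm decides, for a given graph $G$ with $K=2$ and exactly three internal edges, whether $C(G)=4/3$.
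\end{theorem}

The proof is in Section~\ref{sec:three}. Three skew pairs suffice to force four independent coordinates $X_1,\dots,X_4$ and six points that behave like $X_i-fX_j$ for matrices $f$. Four of these points identify the coordinates with one another. The other two carry arbitrary matrices $s$ and $t$. Incidences alone then build polynomials in $s$ and $t$, and these can encode a group.

\begin{corollary}\label{cor}
Each of the following occurs among graphs with $K=2$ and three internal edges.
\begin{itemize}
\item[(a)] For any computable $\delta:\mathbb N\to\mathbb Q_{>0}$, some graph has $4/3-\delta(N)<C<4/3$, where $N$ is its number of nodes. In particular, there is no fourth largest capacity.
\item[(b)] Some graph has $C=4/3$, but no code has rate $4/3$.
\item[(c)] Some graph has $C<4/3$, but Shannon-type inequalities give no bound below $4/3$.
\end{itemize}
\end{corollary}

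By Theorem~\ref{thm:two} and its proof, (b) and (c) cannot occur with two internal edges.

\subsection{Any Number of Internal Edges: The Entropy Cone}

\begin{theorem}\label{thm:univ}
From any rational-valued polymatroid $r$ one can construct a graph $G_r$ with $K=2$ such that $C(G_r)=4/3$ if and only if $r$ is almost entropic. Moreover, for some $r$ we have $C(G_r)=4/3$ while the rates of linear codes, over all finite fields, are bounded away from $4/3$.
\end{theorem}

The proof is in Section~\ref{sec:univ}. Thus the almost entropic cone is inherent in the problem. Combined with \cite{Yashfe}, Theorem~\ref{thm:univ} gives a second proof of undecidability, but without a bound on the number of internal edges.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:char}: Necessary and Sufficient Condition}\label{sec:char}

\subsubsection{Only if part}
Suppose $C(G)\ge4/3$. By (P2), $G$ is admissible. Take codes whose rates tend to $C(G)$, and fix $k$. Let $g$ be a subsequential limit of the functions
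\[
A\mapsto \frac{4}{L_w}\,H\big(A\mid (W_j)_{j\ne k}\big)
\]
on the nodes and $\Omega=W_k$. By (F1), $g$ is almost entropic. Here $\Omega$ has rank $4$ and determines all nodes, and every node has rank at most $3$. For a $W_j$-edge we have $H(U,V|W_j)=H(U,V)-L_w\le 2L_v-L_w$. Hence
\begin{equation}\label{eq:edge}
g(U,V)=4\ \text{ on $W_k$-edges},\qquad g(U,V)\le2\ \text{ on all other edges}.
\end{equation}
Every core node has an edge of another color, so its rank is at most $2$. Therefore the ends of a core $W_k$-edge have rank $2$ and are independent. By \eqref{eq:edge}, a line node determines each neighbor joined to it in a color other than $k$. So all nodes of one line determine each other, and they determine the points on that line.

A point $V$ lies on some $W_k$-edge, so $g(V)\ge4-3=1$. Replace each point by a generic part of it of rank $1$, and represent each line by one of its nodes. The result is a realization of $\Sigma_k(G)$.

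If the codes are linear, we may shrink the points by passing to subspaces instead. The realization is then a limit of multiples of linear rank functions.

\subsubsection{If part}
We begin with a coding lemma.

\begin{lemma}\label{lem:code}
Let $Z_1,\dots,Z_K$ be independent finite random variables with $H(Z_k)\ge a>0$. For each node $V$, let $Y_V$ be a function of them. Suppose that every $W_k$-edge $\{U,V\}$ satisfies
\[
H(Y_U,Y_V)\le2b,\quad H(Y_U|Y_V)\le b,\quad H(Y_V|Y_U)\le b,\quad H(Z_k|Y_U,Y_V)\le\eta .
\]
Then $C(G)\ge a/(b+K\eta)$.
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$ and take $n$ independent samples. Let node $V$ store a random bin index of $Y_V^n$ at rate $b+\epsilon$, and a random bin index of each $Z_k^n$ at rate $\eta+\epsilon$. By the Slepian--Wolf theorem \cite{SW}, each $W_k$-edge recovers $(Y_U^n,Y_V^n)$, and then $Z_k^n$, with error probability tending to zero. For large $n$ we can therefore fix the bins, and a set $\mathcal S$ of tuples $(z_1,\dots,z_K)$ of probability at least $3/4$, such that on $\mathcal S$ all edges decode correctly and $\Pr(Z_k^n=z_k)\le2^{-n(a-\epsilon)}$ for all $k$.

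Put $L_w=\lfloor n(a-2\epsilon)\rfloor$ and $J=KL_w+1$. For $j\in[J]$ and $k\in[K]$, draw a map $\phi_k^j$ on $[2^{L_w}]$, all values being independent with the law of $Z_k^n$. Call $j$ \emph{good} for $(w_1,\dots,w_K)$ if $(\phi_k^j(w_k))_k\in\mathcal S$ and each $w_k$ is the only preimage of $\phi_k^j(w_k)$. This has probability at least $3/4-K2^{-n\epsilon}\ge1/2$, independently over $j$. Since $2^{KL_w}2^{-J}<1$, some choice of the maps gives every source tuple a good index.

The encoder picks a good $j$. Each node stores $j$ and its bin indices for $(\phi_k^j(W_k))_k$. Decoding is now always correct, and $L_v\le n(b+K\eta+(K+1)\epsilon)+O(\log n)$. Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

Let $h$ be the independent product of realizations of the $\Sigma_k(G)$, and let $Z_k$ be the tuple of all elements of the $k$th one. If $c(V)=\{k\}$, put $Y_V=Z_k$. If $V$ is a core node, let $Y_V$ consist of its point or line in $\Sigma_k(G)$ for each $k\in c(V)$. We claim that every $W_k$-edge satisfies
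\begin{equation}\label{eq:sw}
Z_k\preceq (Y_U,Y_V),\quad h(Y_U,Y_V)\le6,\quad h(Y_U|Y_V)\le3,\quad h(Y_V|Y_U)\le3 .
\end{equation}
There are three cases.
\begin{enumerate}
\item Both ends are $1$-color. Then $Y_U=Y_V=Z_k$ and the claim is clear.
\item $U$ is $1$-color and $V$ is in the core. The $k$th part of $Y_V$ has rank at least $1$. Its other parts have total rank at most $2$, because a $3$-color node is a point in all three of its configurations. This gives \eqref{eq:sw}.
\item Both ends are in the core. They are $2$-color nodes, and their $k$th parts are skew lines, which determine $Z_k$. Consider their two remaining parts. If one is a line, its node is normal, so the other part belongs to the same configuration and is the same line or a point on it. Otherwise both are points. In either case they have joint rank at most $2$. Hence $h(Y_U,Y_V)\le6$. Also $h(Y_U),h(Y_V)\ge3$, and \eqref{eq:sw} follows.
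\end{enumerate}
By taking independent repetitions, we can approximate the $K$ realizations on a common scale. That is, for every $\epsilon>0$ there are $K$ independent families of random variables and a $\lambda>0$ such that $H/\lambda$ is within $\epsilon$ of $h$. Lemma~\ref{lem:code} then gives $C(G)\ge4/3-O(\epsilon)$. \qed

\subsection{Proof of Theorem~\ref{thm:two}: Two Internal Edges}\label{sec:two}

\subsubsection{Only if part}
By Theorem~\ref{thm:char}, each $\Sigma_k(G)$ has a realization $h$. Lines that meet are not independent, so (i) holds.

In a crossed component, we may assume that $\ell_1$ meets $\ell_2$ and $\ell_2'$. By (i) it equals neither. So there is a point $a$ on $\ell_1$ and $\ell_2$, and a point $b$ on $\ell_1$ and $\ell_2'$. Put
\[
F_0=\emptyset,\quad F_1=\{a\},\quad F_2=F_1\cup\{\ell_1\},\quad F_3=F_2\cup\{\ell_2\},\quad F_4=F_3\cup\{\Omega\}.
\]
We have $h(F_3)\le 2+2-h(a)=3$ and $h(F_3)\ge h(\ell_2,b)=3$. Thus $h(F_j)=j$ for all $j$. Define
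\[
x_e(j)=I(e;F_j|F_{j-1})=h(e|F_{j-1})-h(e|F_j).
\]
These numbers lie in $[0,1]$ and sum to $h(e)$, and $p\preceq\ell$ implies $x_p\le x_\ell$.

It remains to check the four prescribed vectors. For $j=0,\dots,4$, the values of $h(\ell_1|F_j)$ are $2,1,0,0,0$, and those of $h(\ell_2|F_j)$ are $2,1,1,0,0$. Since $\ell_1'\perp F_2$, we get $x_{\ell_1'}=(0,0,1,1)$. Finally, $\ell_2'\perp F_1$, $b\preceq F_2$ and $h(F_3,\ell_2')=4$, so the values of $h(\ell_2'|F_j)$ are $2,2,1,1,0$. Hence \eqref{eq:lp} is feasible.

\subsubsection{If part}
Fix rational solutions of the linear programs, with a common denominator $n$. Over a large finite field $\mathbb F$, write $\mathbb F^{4n}=E_1\oplus\dots\oplus E_4$ with coordinate blocks of dimension $n$. We first assign subspaces to each component so as to respect its incidences and internal pairs.

In a crossed component, assign to $e$ the first $nx_e(j)$ coordinates of each $E_j$.

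In a component with two internal pairs that is not crossed, each line meets at most one line of the other pair. After renaming, neither of $\ell_1,\ell_2$ meets either of $\ell_1',\ell_2'$. Assign $E_1\oplus E_2$ to $\ell_1$ and $\ell_2$, assign $E_3\oplus E_4$ to $\ell_1'$ and $\ell_2'$, and assign $E_1\oplus E_3$ to all other lines. Assign $E_3$ to the points on $\ell_1'$ or $\ell_2'$, and $E_1$ to all other points. The same assignment works with one internal pair or none.

Now apply a generic invertible matrix to each component separately. This makes the remaining skew pairs complementary. Regard the subspaces for $\Sigma_k(G)$ as spaces of linear forms in $W_k\in\mathbb F^{4n}$. Then each $Y_V$ of Section~\ref{sec:char} is a space of linear forms, and \eqref{eq:sw} holds with $h=\dim/n$.

Let $V$ store $3n$ generic forms from $Y_V$. For an edge $\{U,V\}$, extend a basis of $Y_U\cap Y_V$ to bases of $Y_U$ and $Y_V$. By \eqref{eq:sw}, the resulting basis of $Y_U+Y_V$ can be split into a part in $Y_U$ and a part in $Y_V$, each of size at most $3n$. So the stored forms span $Y_U+Y_V$ whenever a certain nonzero polynomial in their coefficients does not vanish. For large $\mathbb F$ this can be arranged for all edges at once, and the code has rate $4/3$. \qed

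\subsection{From Configurations to Graphs}

The remaining proofs construct configurations, which the next lemma turns into graphs.

\begin{lemma}\label{lem:graph}
Let $\Sigma$ be a nonempty configuration in which every point lies on a line, every line has a point, and no line is paired with itself. One can construct a graph $G_\Sigma$ with $K=2$ and $C(G_\Sigma)\le4/3$, such that equality holds if and only if $\Sigma$ has a realization. Its internal edges correspond to the internal pairs of $\Sigma$.
\end{lemma}

\begin{proof}
Take a node for each point and line, a $W_1$-edge for each incidence, and a $W_2$-edge for each skew pair. Join each point to a new leaf by a $W_2$-edge. Join each line $\ell$ to a new node $\ell^*$ by a $W_2$-edge, and join $\ell^*$ to a new leaf by a $W_1$-edge. The core has an edge, so $C\le4/3$ by (P1).

The configuration $\Sigma_2(G_\Sigma)$ is $\Sigma$ together with the lines $\ell^*$, which have no points, and the skew pairs $\{\ell,\ell^*\}$. A realization of $\Sigma$ extends to it by taking each $\ell^*$ to be a generic part of $\Omega$ of rank $2$.

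The configuration $\Sigma_1(G_\Sigma)$ is always realizable. Take independent $X_1,\dots,X_4$ of rank $1$. Assign $(X_1,X_2)$ to every node $p$, assign $(X_3,X_4)$ to every node $\ell$, and assign $X_3$ to every node $\ell^*$. Theorem~\ref{thm:char} now gives the equivalence.

No pendant edge is internal. A $W_2$-path from $p$ reaches only its leaf, and a $W_1$-path from $\ell^*$ reaches only its leaf. So only skew pairs can be internal edges, and they are so exactly when they are internal pairs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}: Three Internal Edges}\label{sec:three}

By a theorem of Kharlampovich \cite{Kh}, there is a finitely presented solvable group $\Gamma$ with undecidable word problem. Given a word $w$ in its generators and their inverses, we build a connected configuration $\Sigma_w$ with three skew pairs that has a realization if and only if $w\ne1$ in $\Gamma$. By Lemma~\ref{lem:graph}, this proves the theorem.

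\subsubsection{Words and matrices}
Let $\mathcal A$ consist of the generators of $\Gamma$, a new generator $\tau$, and their formal inverses. Let $\mathcal R$ consist of the defining relators of $\Gamma$ and the words $aa^{-1}$ for $a\in\mathcal A$. Put $z=w\tau w^{-1}\tau^{-1}$. Let $S$ be the set of words over $\mathcal A$ that are no longer than the longest word in $\mathcal R\cup\{z\}$. The empty word is written $1$.

A \emph{rule} is a triple $(\alpha,\beta,\gamma)\in S^3$ in which either $\gamma$ is the concatenation $\alpha\beta$, or $\alpha\in\mathcal R$ and $\beta=\gamma=1$. Consider nonempty strings whose letters are members of $S$. A \emph{move} replaces adjacent letters $\alpha,\beta$ by $\gamma$, or the reverse, according to a rule. Moves can split and merge words, and can insert and delete members of $\mathcal R$. Hence
\begin{equation}\label{eq:moves}
\text{if $w=1$ in $\Gamma$, then a sequence of moves turns the one-letter string $z$ into $1$.}
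\end{equation}

\begin{lemma}\label{lem:mat}
Suppose $w\ne1$ in $\Gamma$, and let $y$ be an extra symbol. For every $\epsilon>0$ there are $n\times n$ matrices $\rho(\alpha)$, $\alpha\in S\cup\{y\}$, over a finite field, such that $\rho(1)=\Id$ and the following have rank at most $\epsilon n$: the matrix $\rho(\alpha)\rho(\beta)-\rho(\gamma)$ for each rule, and the matrix $\rho(y)(\rho(z)-\Id)-\Id$.
\end{lemma}

\begin{proof}
Solvable groups are amenable. So there is a finite set $F\subseteq\Gamma$, of size $n\geq 1$, such that all but $\epsilon n$ elements $x\in F$ satisfy $\alpha x\in F$ for every $\alpha\in S$ not involving $\tau$. For each generator $a$ of $\Gamma$, extend the partial map $x\mapsto ax$ to a permutation of $F$, and let $\rho(a)$ be its matrix. Let $\rho(\tau)$ be diagonal with distinct nonzero entries. Extend $\rho$ to inverses and words multiplicatively.

Each relator then fixes, and $w$ moves, all but $\epsilon n$ basis vectors. The matrix $\rho(z)$ is diagonal, and its entry differs from $1$ at every position moved by $\rho(w)$. Let $\rho(y)$ be a diagonal matrix that inverts the nonzero entries of $\rho(z)-\Id$.
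\end{proof}

Next we pack these matrices into two, in the manner of the two-generator embedding of \cite{NN}. A \emph{term} is a formal expression built from $1,s,t$ by binary sums and products. List $S\cup\{y\}$ as $\alpha_0=1,\alpha_1,\dots,\alpha_q$, and put $m=2^{q+1}$. With any fixed bracketing, and with $s^0=1$, define the terms
\[
f_{\alpha_0}=1,\qquad f_{\alpha_i}=\sum_{b=1}^{m}s^b\,\big(t\,s^{2^i-1}\,t\,s^{m-2^i+1}\big)\,s^{m-b}\quad(1\le i\le q).
\]
Given $\rho$, let $s$ be the cyclic shift on $m$ blocks of size $n$. Let $t$ be block diagonal, with $\rho(\alpha_i)$ in block $2^i$ for $0\le i\le q$ and zeros elsewhere. For $1\le i\le q$ and $0\le i',i''\le q$, the congruence $2^{i'}-2^{i''}\equiv2^i-1\pmod m$ forces $(i',i'')=(i,0)$. So the bracket is block diagonal with the single block $\rho(\alpha_i)$, and
\begin{equation}\label{eq:pack}
f_\alpha(s,t)=\Id_m\otimes\rho(\alpha)\qquad\text{for all }\alpha\in S\cup\{y\}.
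\end{equation}

\subsubsection{Construction of $\Sigma_w$}
Let $\mathcal T$ consist of $1,s,t$ and all subterms of the $f_\alpha$, including the $f_\alpha$ themselves. The points are $X_1,\dots,X_4$, two points $P,P'$, and points $Q_f$ and $f_{ij}$ for $f\in\mathcal T$ and distinct $i,j\in[4]$. We identify $1_{ij}$ with $1_{ji}$, and we abbreviate $(f_\alpha)_{ij}$ to $\alpha_{ij}$. The intended values are
\begin{equation}\label{eq:values}
\begin{aligned}
f_{ij}&=X_i-fX_j, & Q_f&=X_1-fX_2-X_3,\\
P&=X_1-X_2-sX_4,\qquad & P'&=X_3-X_4-tX_2 .
\end{aligned}
\end{equation}
The notation $\ang{\cdots}$ means a line that contains exactly the listed points. The lines are as follows.
\begin{itemize}
\item[(L1)] $\ell_{ij}=\ell_{ji}$, containing $X_i$, $X_j$ and all $f_{ij}$ and $f_{ji}$.
\item[(L2)] $\ell'=\ang{1_{23},1_{14}}$, $\ell''=\ang{P,P'}$, and the four lines
\[
\ang{1_{12},X_4,P},\quad \ang{s_{14},X_2,P},\quad \ang{1_{34},X_2,P'},\quad \ang{t_{32},X_4,P'}.
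\]
\item[(L3)] $\ang{f_{ij},g_{jk},e_{ik}}$ for distinct $i,j,k$, whenever $(f,g,e)\in\mathcal T^3$ has the form $(f,1,f)$, $(1,g,g)$ or $(f,g,f\cdot g)$, or equals $(f_\alpha,f_\beta,f_\gamma)$ for a rule $(\alpha,\beta,\gamma)$.
\item[(L4)] $\ang{f_{12},X_3,Q_f}$ and $\ang{1_{13},X_2,Q_f}$ for $f\in\mathcal T$, and $\ang{Q_f,g_{32},(f+g)_{12}}$ for $f+g\in\mathcal T$.
\item[(L5)] $\ang{Q_1,z_{12},y_{23}}$.
\end{itemize}
The skew pairs are $\{\ell_{12},\ell_{34}\}$, $\{\ell_{13},\ell'\}$ and $\{\ell_{24},\ell''\}$. The incidence graph is connected, so all three are internal.

\subsubsection{Realization when $w\ne1$}
Take $s,t$ as in \eqref{eq:pack}, over the field $\mathbb F$ of Lemma~\ref{lem:mat}. Let $X_1,\dots,X_4$ be independent and uniform on $\mathbb F^{mn}$, and let $\Omega=(X_1,\dots,X_4)$. Define the points by \eqref{eq:values}, where the sign of $1_{ij}$ is immaterial. Define each line as the pair of its first two listed points. Measure entropy in units of $mn\log|\mathbb F|$.

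Every point has rank $1$, every line has rank $2$, and each skew pair determines $\Omega$. The incidences in (L1), (L2) and (L4) hold exactly, since for instance $Q_f+g_{32}=(f+g)_{12}$. For (L3) and (L5) we have
\[
e_{ik}=f_{ij}+f\,g_{jk}+(fg-e)X_k,\qquad y_{23}=f_y\,(Q_1-z_{12})-\big(f_y(f_z-1)-1\big)X_2 .
\]
By Lemma~\ref{lem:mat} and \eqref{eq:pack}, the last summand in each identity has entropy at most $\epsilon$ units. A subsequential limit as $\epsilon\to0$ is therefore a realization.

\subsubsection{No realization when $w=1$}
We first show what the three skew pairs force. Call $f_{ij}$ \emph{regular} if $f_{ij}\perp X_j$. In that case $f_{ij}$ and $X_j$ determine $X_i$. For the point $1_{ij}=1_{ji}$, the two index orders give two separate assertions.

\begin{lemma}\label{lem:frame}
In every realization of $\Sigma_w$, the points $X_1,\dots,X_4$ are independent, every $f_{ij}$ is regular, the first two points of each line in (L3) determine the third, and $z_{12}\perp1_{12}$.
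\end{lemma}

\begin{proof}
\emph{Coordinates.} The first skew pair gives $X_1\perp X_3$, $X_2\perp X_3$ and $X_1\perp X_4$. Hence $1_{23}\preceq(X_2,X_3)$ and $1_{14}\preceq(X_1,X_4)$. The second skew pair gives
\[
h(X_1,X_3,1_{23})=h(X_1,X_3,1_{14})=3 .
\]
Thus $1_{23}$ and $1_{41}$ are regular, and $h(X_1,X_2,X_3)=h(X_1,X_3,X_4)=3$. So $X_1\perp X_2$ and $X_3\perp X_4$, and the first skew pair makes all four independent. In particular, $f_{ij}\preceq(X_i,X_j)$ for all $f,i,j$.

Since $1_{12}\perp X_4$, (L2) gives $P\preceq(1_{12},X_4)$. By the third skew pair,
\[
h(1_{12},X_2,X_4)\ge h(P,X_2,X_4)=3,
\]
so $1_{12}$ is regular. The other three three-point lines of (L2) show in the same way that $s_{14}$, $1_{34}$ and $t_{32}$ are regular.

\emph{Products.} Suppose $f_{ij}$ and $g_{jk}$ are regular, with $i,j,k$ distinct. The three points $f_{ij},g_{jk},X_k$ determine $X_i,X_j,X_k$, so they are independent. Hence on a line $\ang{f_{ij},g_{jk},e_{ik}}$, the point $e_{ik}$ is determined by the first two and is regular.

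Apply this around the cycle $1_{12},1_{23},1_{34},1_{41}$ to see that every $1_{ij}$ is regular. The triples $(f,1,f)$ and $(1,f,f)$ then carry regularity from $f_{ij}$ to $f_{ik}$ and $f_{kj}$, and so to all index pairs. Call a term regular if its points are. We have shown that $1,s,t$ are regular, and that a product in $\mathcal T$ of regular terms is regular.

\emph{Sums.} Let $f$ be regular. Then $f_{12},X_3,X_2$ are independent, so (L4) gives $Q_f\preceq(f_{12},X_3)$ and $Q_f\perp X_2$. Using (L4) again, $1_{13}\preceq(Q_f,X_2)$.

If $g$ is also regular, then $Q_f,g_{32},X_2$ determine $1_{13}$ and $X_3$, and hence $X_1$. So these three points are independent. It follows that $(f+g)_{12}\preceq(Q_f,g_{32})$ and that $(f+g)_{12}$ is regular. By induction, all terms in $\mathcal T$ are regular.

\emph{The last line.} The points $Q_1,z_{12},X_2$ determine $1_{13}$ and $X_1$, and hence $X_3$. So $Q_1\perp z_{12}$, and (L5) gives
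\[
y_{23}\preceq(Q_1,z_{12})\preceq(1_{12},z_{12},X_3).
\]
As $y_{23}$ and $1_{12}$ are regular, the triple on the right determines $X_2$ and then $X_1$. It therefore has rank $3$, and $z_{12}\perp1_{12}$.
\end{proof}

Now suppose that $w=1$ and that $h$ is a realization. Fix a sequence of moves as in \eqref{eq:moves}, and let $M$ exceed its length. Restrict $h$ to $X_1,X_2,X_3$ and the points $\alpha_{12},\alpha_{13},\alpha_{32}$ for $\alpha\in S$. Apply (F3) twice. First make $M$ copies of all elements that carry the index $1$, over the remaining elements. Then make $M$ copies of all elements that now carry the index $2$, over the remaining elements. We obtain elements
\[
X_1^u,\quad X_2^v,\quad X_3,\quad \alpha^{uv},\quad \alpha_{13}^u,\quad \alpha_{32}^v\qquad(u,v\in[M],\ \alpha\in S),
\]
where $\alpha^{uv}$ is a copy of $\alpha_{12}$. For each fixed $(u,v)$, they have the same ranks as the originals.

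The $2M+1$ elements $X_1^u,X_2^v,X_3$ are independent. Indeed, in the first step the fixed part is determined by $(X_2,X_3)$, which is independent of $X_1$. In the second step the fixed part is determined by $X_3$ and the $X_1^u$, which are jointly independent of $X_2$.

For every rule $(\alpha,\beta,\gamma)$, and all $u\ne u'$ and $v\ne v'$, we claim that
\begin{equation}\label{eq:square}
h\big(\alpha^{uv'},\,1^{u'v'},\,\beta^{u'v},\,\gamma^{uv}\big)\le3 .
\end{equation}
These four elements are determined by $A=(X_1^u,X_1^{u'},X_2^v,X_2^{v'})$. By (L3) and Lemma~\ref{lem:frame}, they are also determined by $B=(\alpha_{13}^u,1_{13}^{u'},\beta_{32}^v,1_{32}^{v'})$, using the rules $(\alpha,1,\alpha)$, $(1,1,1)$, $(1,\beta,\beta)$ and $(\alpha,\beta,\gamma)$. Their joint rank is thus at most $I(A;B)$. Since $(A,B)$ determines $X_3$, we have $I(A;B)\le4+4-5=3$. This proves \eqref{eq:square}.

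A \emph{path} for a string $\beta_1,\dots,\beta_d$ is a list
\[
\beta_1^{u_1v_1},\ 1^{u_2v_1},\ \beta_2^{u_2v_2},\ \dots,\ 1^{u_dv_{d-1}},\ \beta_d^{u_dv_d}
\]
with distinct $u_i$, distinct $v_i$, and $u_1=v_d=1$. Along the sequence of moves, we maintain a set $\mathcal H$ of elements $\alpha^{uv}$, and the set $\mathcal U$ of their ends $X_1^u,X_2^v$, such that
\begin{itemize}
\item[(a)] $\mathcal H$ contains $z^{11}$ and a path for the current string;
\item[(b)] $h(\mathcal H)\le|\mathcal U|-1$;
\item[(c)] $\mathcal H$ and $X_2^1$ determine $\mathcal U$.
\end{itemize}
Initially $\mathcal H=\{z^{11}\}$.

Suppose a move replaces $\gamma$, represented on the path by $\gamma^{uv}$, with $\alpha,\beta$. Choose unused indices $u',v'$ and add $\alpha^{uv'},1^{u'v'},\beta^{u'v}$ to $\mathcal H$. Then $|\mathcal U|$ grows by $2$. By \eqref{eq:square} and $h(\gamma^{uv})=1$, the rank of $\mathcal H$ grows by at most $2$. Property (c) persists, since $X_2^v$ and the new elements determine $X_1^{u'}$ and then $X_2^{v'}$.

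Suppose instead that a move replaces $\alpha,\beta$, represented by $\alpha^{uv'},1^{u'v'},\beta^{u'v}$, with $\gamma$. Together with $X_2^v$, these three elements determine their four ends, so they have rank $3$. By \eqref{eq:square} they determine $\gamma^{uv}$. Adding $\gamma^{uv}$ to $\mathcal H$ changes neither its rank nor $\mathcal U$.

At the end, $\mathcal H$ contains $z^{11}$ and $1^{11}$. These are independent by Lemma~\ref{lem:frame}, and they are determined by $(X_1^1,X_2^1)$. So they determine $X_2^1$. Now (c) gives $h(\mathcal H)\ge h(\mathcal U)=|\mathcal U|$, which contradicts (b). \qed

\subsection{Proof of Corollary~\ref{cor}}
Write $G_w=G_{\Sigma_w}$. The words equal to $1$ in $\Gamma$ can be enumerated. The words with $C(G_w)=4/3$ are the remaining ones, so they cannot be enumerated.

Finite codes can be enumerated and checked. If (a) failed, then $C(G_w)=4/3$ would be equivalent to the existence of a code of rate greater than $4/3-\delta(N)$. If (b) failed, it would be equivalent to the existence of a code of rate $4/3$. If (c) failed, it would be decided by the finite linear program that computes the Shannon bound. Each alternative would enumerate those words. \qed

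\subsection{Proof of Theorem~\ref{thm:univ}: The Entropy Cone}\label{sec:univ}
Let $r$ have ground set $[n]$. The zero polymatroid is trivial, so after scaling we may assume that $r([n])=1$ and $r(S)=a_S/m$ with integers $a_S,m$. We translate $r$ into a system of equations, and the system into a configuration.

\subsubsection{From polymatroids to equations}
Consider finitely many symbols, including a symbol $\one$, and equations of the form $T=U\oplus V$. A \emph{solution} is an almost entropic $g$ on the symbols in which $\one$ has rank $1$ and determines every symbol, and in which each equation holds in the sense that
\[
U\perp V,\qquad (U,V)\preceq T\preceq(U,V).
\]
We use two abbreviations, each with a fresh symbol $Z$. The constraint $U\sqsubseteq T$ stands for $T=U\oplus Z$. The constraint $U\approx V$ stands for the two equations $\one=U\oplus Z$ and $\one=V\oplus Z$. They imply $U\preceq T$ and $g(U)=g(V)$, respectively.

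With $R_m=\one$ and $U_i=U_{\{i\}}$, the system for $r$ is
\begin{gather*}
R_0=R_0\oplus R_0,\qquad R_a=R_{a-1}\oplus B_a,\qquad B_a\approx B_1\qquad(a\in[m]),\\
U_S\approx R_{a_S}\qquad(S\subseteq[n]),\\
U_{S\cup\{i\}}=U_S\oplus D_{S,i},\qquad D_{S,i}\sqsubseteq U_i,\qquad U_i\sqsubseteq U_{S\cup\{i\}}\qquad(i\notin S).
\end{gather*}
In a solution, the first row gives $g(R_a)=a/m$, and the second gives $g(U_S)=r(S)$. The third shows that $U_{S\cup\{i\}}$ and $(U_S,U_i)$ determine each other. So the restriction of $g$ to $U_1,\dots,U_n$ is $r$.

Conversely, let $r$ be almost entropic. Take the $U_S$ to be tuples, and $\one$ to be the full tuple. Let the $B_a$ be successive generic parts of $\one$ of rank $1/m$, and put $R_a=(B_1,\dots,B_a)$. Let $D_{S,i}$ be a generic part of $U_i$ of rank $r(S\cup\{i\})-r(S)$. For $U\sqsubseteq T$, let $Z$ be a generic part of $T$ of rank $g(T)-g(U)$. For $U\approx V$, let $Z$ be a generic part of $\one$ of rank $1-g(U)$. By (F2) this is a solution, and every symbol has rank in $\frac1m\mathbb Z$.

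\subsubsection{From equations to a configuration}
To \emph{require} $p\perp q$ for two points means to add two new lines, one through $p$ and one through $q$, and declare them skew. Any realization with $p\perp q$ extends to these lines, by adjoining to $p$ and $q$ successive generic parts of $\Omega$ of rank $1$.

Take points $X_1,X_2,X_3$, a line $\ell_{12}$ through $X_1,X_2$, and a line $\ell_{13}$ through $X_1,X_3$. Require $X_1\perp X_2$, and add a line through $X_3$ that is skew to $\ell_{12}$. For each symbol $U$, add a point $U^2$ on $\ell_{12}$ and a point $U^3$ on $\ell_{13}$, where $\one^2=\one^3=X_1$. Add also the lines
\begin{equation}\label{eq:symb}
\ang{U^2,X_3,U^3},\qquad\ang{U^3,X_2,U^2}.
\end{equation}
For each equation $T=U\oplus V$, require $U^2\perp V^3$ and add the lines
\begin{equation}\label{eq:eqn}
\ang{U^2,V^3,T^2},\qquad\ang{T^2,X_3,U^3},\qquad\ang{T^2,X_3,V^3}.
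\end{equation}
Let $G_r$ be the graph that Lemma~\ref{lem:graph} gives for this configuration.

Suppose $r$ is almost entropic, and take the solution $g$ constructed above. Put $X_1=\one$. Adjoin independent $X_2,X_3,X_4$, each made of $m$ independent blocks of rank $1/m$, and put $\Omega=(X_1,\dots,X_4)$. Let $U^j$ consist of $U$ and the first $m(1-g(U))$ blocks of $X_j$. Put $\ell_{1j}=(X_1,X_j)$, and let $(X_3,X_4)$ be the line skew to $\ell_{12}$. In each line of \eqref{eq:symb} and \eqref{eq:eqn}, the first two points are independent and determine the third. For the first line of \eqref{eq:eqn}, this uses $U\perp V$ and $g(T)\ge g(U)$. So we have a realization.

Conversely, let $h$ be a realization. Then $X_1,X_2,X_3$ are independent. Hence in each line of \eqref{eq:symb} and \eqref{eq:eqn}, the first two points are independent and determine the third. Put $g=h(\,\cdot\,|X_2,X_3)$. Under $g$, the points $U^2$ and $U^3$ determine each other, and we take either one as the value of $U$. Also $\one$ has rank $1$ and determines every symbol, and \eqref{eq:eqn} gives $(U,V)\preceq T\preceq(U,V)$ for each equation.

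It remains to prove that $U\perp V$ under $g$. Given $X_3$, the point $U^3$ is determined both by $U^2$ and by $X_1$. As $X_3\perp(U^2,X_1)$, we get
\[
g(U)\le h(U^3|X_3)\le I(U^2;X_1|X_3)=I(U^2;X_1),
\]
where $I$ refers to $h$. Symmetrically, $g(V)\le I(V^3;X_1)$. Using $X_1\perp(X_2,X_3)$ and then $U^2\perp V^3$,
\[
g(U,V)\ge I(U^2,V^3;X_1|X_2,X_3)\ge I(U^2,V^3;X_1)\ge I(U^2;X_1)+I(V^3;X_1)\ge g(U)+g(V).
\]
So $g$ is a solution, and $r$ is almost entropic.

\subsubsection{Linear codes}
Suppose that the rates of linear codes on $G_r$ approach $4/3$. By the remark in Section~\ref{sec:char}, the realization $h$ can be taken to be a limit of multiples of linear rank functions. Then so are $g$ and $r$, and hence $r$ satisfies Ingleton's inequality.

The almost entropic cone on four elements is convex, has nonempty interior, and contains points that violate Ingleton's inequality \cite{HRSV,MC}. It therefore contains a rational such point $r$. For this $r$ we have $C(G_r)=4/3$, and linear codes do not approach this rate. \qed

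\section{Discussion}

Among the extremal values $2,3/2,4/3$, the last is the first at which hard instances appear, and it has no successor. At this rate the sources separate, and what remains is the incidence geometry of points and lines in $3$-space. Two skew pairs can always be handled by coordinate subspaces. Three skew pairs can encode a word problem.

The condition in Theorem~\ref{thm:char} is not a finite test, and Theorem~\ref{thm:three} shows that none exists. Some related questions remain open. Our argument concerns exact equality with $4/3$, and does not decide whether $C(G)$ can be computed to any prescribed accuracy. The graphs of Theorem~\ref{thm:univ} have many internal edges, and we do not know whether nonlinear codes are ever needed with three. Finally, we have not determined which numbers below $4/3$ occur as capacities.

\end{document}
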